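# The space |D| of an arbitrary digraph: Hilbert space embeddings, covering properties and compact end spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bürger and Melcher proved that the space $|D|$, formed by a digraph $D$ with its ends and limit edges, is compact if and only if $D$ is solid. We prove that for every digraph, $|D|$ is paracompact and embeds in the unit ball of a Hilbert space with its weak topology. We extend their compactness criterion to all infinite regular cardinals and remove solidity from their inverse limit theorem. We also show that every compact end space of a digraph is the end space of an undirected graph, and that this fails without compactness.

## 1. Introduction

A digraph $D$ is *solid* if $D-X$ has finitely many strong components for every finite vertex set $X$.

### Previous results

Bürger and Melcher [2] introduced $|D|$ and proved that it is compact if and only if $D$ is solid. For solid $D$ they also showed that $|D|$ is the inverse limit of the contraction minors $D/P_X$, whose definition is recalled in Section 5.

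Reich [4] proved that $|D|$ is metrizable if and only if $D$ has a normal spanning tree. Bowler and Reich [3] developed end spaces for *connectoids*, a common generalisation of graphs, digraphs and hypergraphs. They characterised the connectoids that are compactified by their ends, and proved that end spaces of connectoids are ultraparacompact. Their setting omits limit edges.

More is known for undirected graphs. Their end spaces are ultraparacompact [5], and they are exactly the ray spaces of special order trees (Kurkofka and Pitz [6]). Pitz [7] characterised them by a nested clopen subbase and showed that the compact ones are Eberlein compact. Since his subbase is σ-disjoint, it also embeds them in a Hilbert ball, as defined below. Their Lindelöf numbers are determined in [7, 8]. Theorem D(a) shows that the representation by order trees is not available for general digraphs.

### New results

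A *Hilbert ball* is the closed unit ball of a real Hilbert space, not necessarily separable, with the weak topology. It is a compact Hausdorff space.

**Theorem A.** *Let $D$ be any digraph.*

* **(a)** *$|D|$ is homeomorphic to a subspace of a Hilbert ball.*
* **(b)** *$|D|$ is paracompact.*
* **(c)** *Let $\kappa$ be an infinite regular cardinal. Every open cover of $|D|$ has a subcover of size $<\kappa$ if and only if $D-X$ has fewer than $\kappa$ strong components for every finite $X$.*
* **(d)** *$|D|$ is homeomorphic to $\varprojlim_X D/P_X$.*

The compactness theorem of [2] is the case $\kappa=\aleph_0$ of (c). Taking successor cardinals determines the Lindelöf number of every $|D|$. Regularity cannot be dropped: for $\kappa=\aleph_\omega$, take the disjoint union of symmetric stars with $\aleph_n$ leaves, $n\in\mathbb N$. Part (d) is elementary, while (a)–(c) rest on a new coordinate system for vertices and ends (Proposition 2).

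Theorem A strengthens both directions of the compactness theorem.

**Corollary B.** *The following are equivalent:*

1. *$D$ is solid;*
2. *$|D|$ is homeomorphic to a weakly compact subset of a Hilbert space;*
3. *$|D|$ is sequentially compact;*
4. *every continuous real function on $|D|$ is bounded.*

*Proof.* Parts (a) and (c) give 1⇒2. The Eberlein–Šmulian theorem gives 2⇒3, and 3⇒4 is immediate. Pseudocompact paracompact Hausdorff spaces are compact, so (b) and (c) give 4⇒1. ∎

We also determine which end spaces occur in the compact case.

**Theorem C.** *For a topological space $Z$ the following are equivalent, up to homeomorphism:*

1. *$Z$ is the end space of a solid digraph;*
2. *$Z$ is a compact subspace of the space of vertices and ends of a digraph or, more generally, of a connectoid;*
3. *$Z$ is the end space of an undirected graph $G$ such that $G-S$ has finitely many components for every finite $S$.*

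Compactness is essential in Theorem C, and Theorem A(a) does not extend to connectoids.

**Theorem D.**

* **(a)** *There is a digraph on $\aleph_1$ vertices whose end space does not embed in the end space of any undirected graph.*
* **(b)** *There is a connectoid on $\aleph_1$ elements whose end space does not embed in a Hilbert ball, and hence does not embed in any $|D|$.*

Thus the end spaces of graphs, digraphs and connectoids form three strictly increasing classes with the same compact members.

## 2. Preliminaries

Let $D=(V,E)$ be a nonempty digraph without loops or parallel edges. Paths in digraphs are directed and may be trivial. The letters $X,Y$ denote finite subsets of $V$.

A directed ray is *solid* if, for every $X$, it has a tail in a strong component of $D-X$. Two solid rays are equivalent if these components agree for every $X$. The equivalence classes are the *ends*. Let $\Omega$ be the set of ends and put $\hat V=V\cup\Omega$.

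The *$X$-cells* are the singletons $\{x\}$ with $x\in X$ and the vertex sets of the strong components of $D-X$. They form a partition $P_X$ of $V$. A *cell* is an $X$-cell for some $X$. For $p\in\hat V$, let $[p]_X$ be the $X$-cell that contains $p$ or, if $p$ is an end, tails of its rays.

Say that a set $A$ *splits* a set $C$ if $C$ meets both $A$ and its complement. We use three facts.

* **(F1)** $P_{X\cup Y}$ refines $P_X$. The $(X\cup Y)$-cells inside an $X$-cell $R$ are the $(Y\cap R)$-cells of $D[R]$.
* **(F2)** If a union of $X$-cells splits a cell $C$, then $C$ meets $X$.
* **(F3)** Suppose that $X$-cells $C_X$ are given for all $X$, with $C_Y\subseteq C_X$ whenever $X\subseteq Y$. Then there is a unique $p\in\hat V$ with $[p]_X=C_X$ for all $X$.

The first two hold because cells are strongly connected. If $C_X=\{x\}$ for some $X$ and some $x\in X$, then (F3) holds with $p=x$. Otherwise (F3) is the direction theorem [1, Theorem 2].

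Call $A\subseteq V$ *tame* if it is a union of $X$-cells for some $X$, and then put
$$\hat A=\{p\in\hat V:[p]_X\subseteq A\}.$$
This does not depend on the choice of $X$. The tame sets form a Boolean algebra, the map $A\mapsto\hat A$ preserves Boolean operations, and $\hat A\cap V=A$. The sets $\hat C$, for cells $C$, form a clopen base of a Hausdorff topology on $\hat V$. The subspace $\Omega$ is the *end space*.

We now restate the definition of $|D|$ from [2]. Let $\Delta$ be the diagonal of $\hat V^2$, and put
$$L=\overline E\cup\Delta\subseteq\hat V^2,\qquad \hat E=L\setminus\Delta .$$
So for $p\ne q$, we have $(p,q)\in\hat E$ exactly when $D$ has an edge from $[p]_X$ to $[q]_X$ for every $X$. These pairs are the edges and limit edges of $D$. As a set,
$$|D|=\hat V\sqcup\bigl(\hat E\times(0,1)\bigr).$$
Let $\pi\colon L\times[0,1]\to|D|$ be the surjection that is the identity on $\hat E\times(0,1)$ and satisfies
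$$\pi(p,q,0)=p,\qquad \pi(p,q,1)=q,\qquad \pi(p,p,t)=p.$$

For an open subset $A$ of a space $Z$ and $0<\varepsilon\le\frac12$, put
$$T_Z(A,\varepsilon)=\bigl(A\times Z\times[0,\varepsilon)\bigr)\cup\bigl(Z\times A\times(1-\varepsilon,1]\bigr)\cup\bigl(A\times A\times[0,1]\bigr).$$
For open $A\subseteq\hat V$, define $N(A,\varepsilon)\subseteq|D|$ by
$$\pi^{-1}(N(A,\varepsilon))=T_{\hat V}(A,\varepsilon)\cap(L\times[0,1]).\tag{1}$$
This set consists of $A$, the edges of $\hat E$ with both endpoints in $A$, and the segments of length $\varepsilon$ at $A$ of the other incident edges.

In the topology of $|D|$, the set $\hat E\times(0,1)$ is open and carries the product topology. The sets $N(A,\varepsilon)$ with $p\in A$ form a base of open neighbourhoods at $p\in\hat V$.

This is the topology DTop of [2]. Taking $A=\widehat{[p]_X}$ gives its uniform stars and its sets $\hat C_\varepsilon(X,\omega)$, and the basic boxes in $\hat E\times(0,1)$ give its neighbourhoods of inner edge points. By (1), $\pi$ is continuous.

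## 3. Weighted coordinates

The main combinatorial tool is an inequality for minimal separators. Its essential feature is that the weights do not depend on the vertex $v$.

**Lemma 1.** *Let $r$ be a vertex of a digraph. For a finite nonempty vertex set $Y$, let $W(Y)$ be the set of vertices $v$ for which $Y$ is an inclusion-minimal set meeting all $r$–$v$ paths. Then $W(Y)$ is a union of $Y$-cells. Moreover, there are numbers $a(Y)>0$ such that*
$$\sum_{Y:\ v\in W(Y)}a(Y)\le1\qquad\text{for every vertex }v.$$

*Proof.* Suppose $v,v'$ lie in the same strong component after $Y$ is deleted. For every $Y'\subseteq Y$, there is an $r$–$v$ path avoiding $Y'$ if and only if there is an $r$–$v'$ path avoiding $Y'$. This proves the first assertion.

If $W(Y)=\emptyset$, put $a(Y)=1$. Otherwise, minimality gives for each $y\in Y$ an $r$–$y$ path $P_{Y,y}$ that meets $Y$ only in $y$. Let $F_Y\supseteq Y$ be the union of the vertex sets of these paths, and put $a(Y)=2^{-|F_Y|}$.

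Choose a random vertex set $S$, including each vertex independently with probability $\frac12$. The event $S\cap F_Y=Y$ has probability $a(Y)$. It suffices to show that, for fixed $v$, the events with $v\in W(Y)$ are pairwise disjoint.

Suppose the events for $Y\ne Y'$ both occur, where $v\in W(Y)\cap W(Y')$. The set $Y\cap Y'$ is a proper subset of one of $Y,Y'$, so some $r$–$v$ path $P$ avoids it. Let $y$ be the last vertex of $P$ in $Y\cup Y'$, say $y\in Y\setminus Y'$.

The path $P_{Y,y}$ meets $S$ only in $y$, and $Y'\subseteq S$. Hence $P_{Y,y}$ avoids $Y'$. Following it by the part of $P$ after $y$ gives an $r$–$v$ walk avoiding $Y'$, a contradiction. ∎

The use of disjoint random events is familiar from set-pair inequalities such as Tuza's [10].

**Proposition 2.** *There is a family $(X_i,W_i,w_i)_{i\in I}$, where $X_i\subseteq V$ is finite, $W_i$ is a union of $X_i$-cells and $w_i>0$, with the following properties. Let $M_i$ be the discrete space consisting of the $X_i$-cells in $W_i$ and an extra point $*$. Define $c_i\colon\hat V\to M_i$ by*
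$$c_i(p)=\begin{cases}[p]_{X_i}&\text{if }p\in\hat W_i,\\ *&\text{otherwise.}\end{cases}$$

1. *For every $p\in\hat V$ we have $\sum_{i:\,c_i(p)\ne*}w_i\le1$.*
2. *The map $c=(c_i)_{i\in I}$ is a homeomorphism from $\hat V$ onto a closed subspace of $\prod_iM_i$.*

*Proof.* Choose a vertex $r_R$ in every cell $R$. Apply Lemma 1, with root $r_R$, to $D[R]$ and to its reverse. Denote the resulting sets and weights by $W_R^\pm(Y)$ and $a_R^\pm(Y)$.

We construct $I$ as a rooted tree. The root $o$ has $(X_o,W_o,w_o)=(\emptyset,V,\frac12)$. A node $i$ has one child $j=(i,R,\sigma,Y)$ for each $X_i$-cell $R\subseteq W_i$, each sign $\sigma$, and each finite nonempty $Y\subseteq R$. Put
$$X_j=X_i\cup Y,\qquad W_j=W_R^\sigma(Y),\qquad w_j=\tfrac14\,w_i\,a_R^\sigma(Y).$$
By Lemma 1 and (F1), $W_j$ is a union of $X_j$-cells. Also $W_j\subseteq R\subseteq W_i$.

A vertex $v\in W_i$ lies in exactly one $X_i$-cell. By Lemma 1, the children $j$ of $i$ with $v\in W_j$ therefore have total weight at most $w_i/2$. So the nodes $j$ at depth $k$ with $v\in W_j$ have total weight at most $2^{-k-1}$. This proves property 1 for vertices. For an end $p$, any finitely many $c_i$ are constant on some $\widehat{[p]_X}$, and this set contains a vertex. So property 1 holds for ends too.

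The map $c$ is continuous. Let $\xi$ lie in the closure of its image. For finite $J\subseteq I$, put
$$U_J=\{p\in\hat V:c_i(p)=\xi_i\text{ for all }i\in J\}.$$
Each $U_J$ is nonempty and has the form $\hat A$ with $A$ tame.

**Claim.** *For every $X$ there are a finite $J$ and an $X$-cell $C_X$ with $U_J\subseteq\hat C_X$.*

If some $\xi_j$ is a singleton cell, take $J=\{j\}$. Assume that none is. Since $\xi_o\ne*$, we may choose $i$ with $\xi_i\ne*$ and $|\xi_i\cap X|$ minimum. Put $R=\xi_i$. Let $J$ consist of $i$ and its children $(i,R,\sigma,Y)$ with $Y\subseteq R\cap X$.

Each such child $j$ has $\xi_j=*$. Otherwise $\xi_j$ would be a non-singleton $Y$-cell of $D[R]$. It would then lie in $R\setminus Y$, contradicting the choice of $i$.

Thus a vertex $v\in U_J$ lies in $R$, but in no $W_R^\pm(Y)$ with $\emptyset\ne Y\subseteq R\cap X$. If $R\cap X$ met all $r_R$–$v$ paths in $D[R]$, then a minimal subset doing so would be such a $Y$; it is nonempty because $D[R]$ is strongly connected. The same applies to $v$–$r_R$ paths. So $D-X$ contains paths in both directions between $v$ and $r_R$. The claim follows with $C_X=[r_R]_X$.

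Since $U_J\cap U_{J'}=U_{J\cup J'}\ne\emptyset$, the cells $C_X$ are unique and satisfy the hypothesis of (F3). Let $p$ be the point they determine. The function $c_i$ is constant on $\hat C_{X_i}$, which contains $p$ and meets $U_{\{i\}}$. Hence $c(p)=\xi$, and the image of $c$ is closed.

By the claim, the sets $U_J$ form a neighbourhood base at $p$, and $c^{-1}(\xi)=\bigcap_JU_J=\{p\}$. Thus $c$ is an embedding. ∎

## 4. Proof of Theorem A(a)

We first embed $\hat V$. The passage from set systems of bounded order to Hilbert space follows the idea of Benyamini and Starbird [11].

Let $H$ be a Hilbert space with an orthonormal basis consisting of vectors $e_i$ and $e_{i,C}$, for $i\in I$ and $C\in M_i\setminus\{*\}$. Let $\mathbb B$ be its unit ball. On bounded sets, the weak topology is that of coordinatewise convergence. Put
$$\phi(p)=\sum_{i:\,c_i(p)\ne*}\sqrt{w_i/2}\,\bigl(e_i+e_{i,c_i(p)}\bigr).$$
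By Proposition 2, $\phi(p)\in\mathbb B$.

Each coordinate of $\phi$ is a function of one $c_i$, so $\phi$ is continuous. Conversely, the condition $c_i(p)=C$ says that the $e_{i,C}$-coordinate is positive. The condition $c_i(p)=*$ says that the $e_i$-coordinate is less than $\sqrt{w_i/2}$. Both are open conditions on $\phi(p)$. As $c$ is an embedding, so is $\phi$.

To include the edges, define $\Psi\colon\mathbb B\times\mathbb B\times[0,1]\to H\oplus H\oplus H$ by
$$\Psi(a,b,t)=\tfrac12\bigl((1-t)a+tb,\ \ t(1-t)(a-b),\ \ t^2(1-t)(a-b)\bigr).$$
This is a continuous map into the Hilbert ball of $H\oplus H\oplus H$.

If $a\ne b$ and $0<t<1$, then the last two components are nonzero. They determine $t$ and $a-b$, and the first component then determines $a$ and $b$. So the fibre of $\Psi$ through such a point is a singleton. The remaining fibres are the sets
$$K_b=(\{b\}\times\mathbb B\times\{0\})\cup(\mathbb B\times\{b\}\times\{1\})\cup(\{(b,b)\}\times[0,1]).$$

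Let $\theta(p,q,t)=(\phi(p),\phi(q),t)$; this is an embedding of $L\times[0,1]$. By the description of the fibres, there is an injective map $\Phi$ on $|D|$ with
$$\Phi\circ\pi=\Psi\circ\theta.$$
To show that $\Phi$ is an embedding, we check that for each $z\in|D|$ the preimages of neighbourhoods of $\Phi(z)$ form a neighbourhood base at $z$.

The map $\Psi$ is closed, since its domain is compact. Hence the $\Psi$-preimages of the neighbourhoods of a point form a neighbourhood base of its fibre.

If $z\in\hat E\times(0,1)$, the relevant fibre is $\{\theta(z)\}$. The assertion follows because $\theta$ is an embedding and $\hat E\times(0,1)$ is an open subspace of both $L\times[0,1]$ and $|D|$.

If $z\in\hat V$, the fibre is $K_b$ with $b=\phi(z)$. Apply the tube lemma to the three parts of $K_b$. It shows that the sets $T_{\mathbb B}(U,\varepsilon)$, with $U\ni b$ open, form a neighbourhood base of $K_b$. By (1),
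$$\theta^{-1}\bigl(T_{\mathbb B}(U,\varepsilon)\bigr)=\pi^{-1}\bigl(N(\phi^{-1}(U),\varepsilon)\bigr).$$
The sets $N(\phi^{-1}(U),\varepsilon)$ form a neighbourhood base at $z$. As $\pi$ is surjective, the assertion follows. ∎

## 5. Proof of Theorem A(b)–(d)

Because of limit edges, we need to control open covers of $L\subseteq\hat V^2$ as well as those of $\hat V$. Proposition 2 lets us treat both at once.

**Lemma 3.** *Let $\kappa$ be an infinite regular cardinal. Let $Z$ be a closed subspace of a product of discrete spaces $M_i$, each of size $<\kappa$ and with a distinguished point $*$. Suppose there are numbers $w_i>0$ with $\sum_{i:\,z_i\ne*}w_i\le2$ for all $z\in Z$. Then every open cover of $Z$ is refined by a partition into fewer than $\kappa$ clopen sets.*

*Proof.* Fix an open cover. Call a clopen subset of $Z$ *good* if it has a partition into fewer than $\kappa$ clopen sets, each contained in a member of the cover. Clopen subsets of good sets are good.

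For an assignment $s$ of values to finitely many coordinates, let $Z_s$ be the set of points of $Z$ extending $s$. Call $s$ *bad* if $Z_s$ is not good. By regularity of $\kappa$, a bad assignment has a bad extension to any larger finite domain. A bad $s$ has $Z_s\ne\emptyset$, so its weight $w(s)=\sum_{i:\,s_i\ne*}w_i$ is at most $2$.

Suppose the empty assignment $s_0$ is bad. For $n\ge1$, choose a bad $s_n\supseteq s_{n-1}$ with
$$w(s_n)>\sup\{w(t):t\supseteq s_{n-1}\text{ is bad}\}-1/n.$$
Then every bad $t\supseteq s_n$ satisfies $w(t)<w(s_n)+1/n$. Let $z$ be the point of the product that extends $\bigcup_ns_n$ and equals $*$ elsewhere.

Let $J$ be a finite set of coordinates. Choose $n$ so large that $1/n<w_i$ for all $i\in J$, and that $s_n$ is defined at every coordinate of $J$ that is ever assigned. Extend $s_n$ to a bad $t$ with domain $\operatorname{dom}(s_n)\cup J$. The weight inequality forces all new values to be $*$. So $t$ agrees with $z$ on $J$, and $z|_J$ is bad.

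Thus every basic neighbourhood of $z$ meets $Z$, and so $z\in Z$. But then some $Z_{z|_J}$ lies in a member of the cover and is good, a contradiction. ∎

By Proposition 2, Lemma 3 applies to $\hat V$ whenever $|M_i|<\kappa$ for all $i$. Using two copies of $I$, it also applies to the closed set $L\subseteq\hat V^2$. A regular $\kappa$ this large always exists.

Let $\mathcal U$ be an open cover of $|D|$. By continuity of $\pi$ and the tube lemma, every point of $L$ has an open neighbourhood $Q$ such that finitely many members of $\mathcal U$ cover $\pi(Q\times[0,1])$. Lemma 3 therefore gives:

> **(†)** There is a partition $\mathcal Q$ of $L$ into fewer than $\kappa$ clopen sets such that, for each $Q\in\mathcal Q$, a finite family $\mathcal U_Q\subseteq\mathcal U$ covers $\pi(Q\times[0,1])$.

**Proof of (c).** If every $D-X$ has fewer than $\kappa$ strong components, then $|M_i|<\kappa$ for all $i$. By (†), $\bigcup_Q\mathcal U_Q$ is a subcover of size $<\kappa$.

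Conversely, suppose some $D-X$ has at least $\kappa$ strong components. The sets $N(\hat C,\frac12)$ for $C\in P_X$, together with $\hat E\times(0,1)$, form an open cover. Every subcover contains all the sets $N(\hat C,\frac12)$. ∎

**Proof of (b).** By (a), $|D|$ is regular. Michael's theorem [9, Theorem 5.1.11] says that a regular space is paracompact if every open cover has an open refinement that is a countable union of locally finite families. We construct such a refinement of $\mathcal U$.

By Lemma 3, there is a clopen partition $\mathcal A$ of $\hat V$ such that, for each $A\in\mathcal A$, some $N(A,\varepsilon_A)$ lies in a member of $\mathcal U$. Put
$$\mathcal V_2=\{N(A,\varepsilon_A):A\in\mathcal A\}.$$
Let $L'$ be the open subset of $\hat E$ consisting of the pairs whose entries lie in different members of $\mathcal A$. Using (†), put for $n\ge3$
$$\mathcal V_n=\Bigl\{U\cap\bigl((Q\cap L')\times(\tfrac1n,1-\tfrac1n)\bigr):Q\in\mathcal Q,\ U\in\mathcal U_Q\Bigr\}.$$
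Then $\bigcup_{n\ge2}\mathcal V_n$ is an open cover refining $\mathcal U$.

We check that each $\mathcal V_n$ is locally finite. For $p\in A\in\mathcal A$, the neighbourhood $N(A,\frac1n)$ meets just one member of $\mathcal V_n$ if $n=2$, and none if $n\ge3$.

An inner point $(p,q,t)$ has $(p,q)\in Q\cap(A\times A')$ for some $Q\in\mathcal Q$ and $A,A'\in\mathcal A$. Its neighbourhood $(\hat E\cap Q\cap(A\times A'))\times(0,1)$ meets at most two members of $\mathcal V_2$. For $n\ge3$ it meets at most $|\mathcal U_Q|$ members of $\mathcal V_n$. ∎

**Proof of (d).** As in [2], the vertices of $D/P_X$ are the $X$-cells. For distinct cells $C,C'$, the edges from $C$ to $C'$ are kept individually if there are finitely many, and are merged into one edge otherwise. The basic open sets are the uniform stars and the open subintervals of edges. The bonding maps are the natural contractions.

If $D$ has only finitely many edges from $C$ to $C'$, then $\hat E\cap(\hat C\times\hat C')$ consists of just those edges. So there are natural compatible maps $\varphi_X\colon|D|\to D/P_X$. They send $p\in\hat V$ to $[p]_X$. They send $(p,q,t)$ to $[p]_X$ if $[p]_X=[q]_X$, and otherwise to the point with parameter $t$ on the corresponding edge.

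The preimage of the $\varepsilon$-star at $C$ is $N(\hat C,\varepsilon)$. The preimage of an open interval $O$ of an edge is either $\{e\}\times O$ with $e\in E$, or $(\hat E\cap(\hat C\times\hat C'))\times O$. These preimages form a base of the Hausdorff space $|D|$. Hence the induced map to the inverse limit is an embedding.

For surjectivity, let $(z_X)$ be a point of the inverse limit. If every $z_X$ is a vertex, apply (F3). Otherwise, for all sufficiently large $X$, the point $z_X$ is an inner point of an edge, with a fixed parameter $t$. By (F3), the tails and heads of these edges determine distinct points $p,q\in\hat V$, and $(p,q)\in\hat E$.

For all sufficiently large $X$, the digraph $D/P_X$ has only one edge from $[p]_X$ to $[q]_X$. Indeed, if $(p,q)\in E$, take $X\supseteq\{p,q\}$; otherwise the edge is a merged one. So $\varphi_X(p,q,t)=z_X$ for all sufficiently large $X$, and hence for all $X$. ∎

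## 6. Proof of Theorem C

A *connectoid* [3] on a set $V$ is given by a family of finite subsets that contains the empty set and all singletons, and is closed under unions of two intersecting members. A set $C$ is *connected* if any two of its elements lie in a member of the family contained in $C$. The maximal connected subsets of a set are its *components*.

Define cells, tame sets and $\hat V$ as in Section 2, using the components of $V\setminus X$ and the ends of the connectoid. Facts (F1)–(F3) still hold, with (F3) given by [3, Theorem 1.1]. Strong connectivity makes each digraph a connectoid with the same space $\hat V$.

A family of sets is *σ-disjoint* if it is a countable union of pairwise disjoint families. It is *nested* if any two intersecting members are comparable under inclusion. It *separates points* if, for any two distinct points, some member contains exactly one of them. For a family of tame sets $A$, this last term refers to the sets $\hat A$ and the points of $\hat V$.

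**Lemma 4.** *Every connectoid has a σ-disjoint family of cells that separates points.*

*Proof.* Fix a root $r=r_R$ in every cell $R$. A *branch* of $R$ is a pair $(Y,C)$ with the following properties:

* $Y\subseteq R$ is finite and $C$ is a $Y$-cell of $R$;
* for some (equivalently, every) $v\in C$, the set $Y$ is an inclusion-minimal set meeting all connected subsets of $R$ that contain $r$ and $v$.

Here $Y\ne\emptyset$, since $R$ is connected. For each $y\in Y$, choose a finite connected set $P_y\subseteq R$ that contains $r$, meets $C$, and satisfies $P_y\cap Y=\{y\}$. Put $F_{Y,C}=\bigcup_{y\in Y}P_y$.

*Step 1: a weight bound.* We show that for every $v\in R$,
$$\sum_{(Y,C):\ v\in C}2^{-|F_{Y,C}|}\le1.\tag{2}$$
As in Lemma 1, it suffices to show that the events $S\cap F_{Y,C}=Y$ are pairwise disjoint. Suppose they occur for distinct branches $(Y,C)$ and $(Y',C')$ with $v\in C\cap C'$. Denote the sets chosen for the second branch by $P'_{y'}$. We have $Y\ne Y'$, and by minimality neither contains the other.

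For $y'\in Y'\setminus Y$, the connected set $P'_{y'}$ contains $r$ and $y'$ and avoids $Y$. Hence $y'\notin C$. Also $C$ avoids $Y\cap Y'$, since otherwise $C=\{v\}$ and minimality gives $Y=Y'=\{v\}$. So $C$ avoids $Y'$.

For $y\in Y\setminus Y'$, the set $P_y$ avoids $Y'$ as well. Then $P_y\cup C$ is connected, contains $r$ and $v$, and avoids $Y'$. This contradiction proves (2).

*Step 2: the family.* Start with the triples $(C,\emptyset,\frac12)$, where $C$ is a component of $V$. Recursively, give each triple $(R,X,w)$ a child
$$(C,\ X\cup Y,\ 2^{-|F_{Y,C}|-1}w)$$
for every branch $(Y,C)$ of $R$. In every triple $(C,X,w)$, the set $C$ is an $X$-cell. By (2), the triples whose cell contains a given element have total weight at most $1$. Let $\mathcal C$ be the family of cells that occur.

*Step 3: $\mathcal C$ separates points.* Suppose that no member separates $p\ne q$, and choose $X$ with $[p]_X\ne[q]_X$. Among the triples $(R,X_0,w)$ with $p,q\in\hat R$, choose one with $|R\cap X|$ minimum.

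By (F1), $[p]_{X_0\cup X}$ and $[q]_{X_0\cup X}$ are distinct $(R\cap X)$-cells of $R$. One of them, say the first, does not contain $r_R$. Take $v$ in this cell. Then $R\cap X$ meets every connected subset of $R$ containing $r_R$ and $v$.

Let $Y$ be a minimal subset of $R\cap X$ with this property, and let $C$ be the $Y$-cell of $R$ containing $v$. Then $(Y,C)$ is a branch and $p\in\hat C$. By assumption $q\in\hat C$ too. So $C$ is not a singleton and therefore avoids $Y$. This contradicts the choice of $R$.

*Step 4: $\mathcal C$ is σ-disjoint.* Let $\mathcal C_n$ consist of the cells occurring in a triple $(C,X,w)$ with $|X|\le n$ and $w\ge1/n$. Every element lies in at most $n$ members of $\mathcal C_n$. By (F2), each member therefore splits at most $n^2$ others.

Of two distinct intersecting sets, at least one splits the other. So every finite subgraph of the intersection graph of $\mathcal C_n$ has average degree at most $2n^2$. By greedy colouring and the de Bruijn–Erdős compactness theorem, this graph is $(2n^2+1)$-colourable. Thus each $\mathcal C_n$ is a finite union of disjoint families. ∎

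**Lemma 5.** *Every connectoid has a nested σ-disjoint family of tame sets that separates points.*

*Proof.* Write the family of Lemma 4 as $\bigcup_n\mathcal D_n$, with each $\mathcal D_n$ disjoint. We construct $\mathcal N_n$ by partitioning each member of $\mathcal D_n$ into finitely many tame sets. Then $\bigcup_n\mathcal N_n$ is automatically σ-disjoint and separates points. By (F2), a tame set splits only finitely many members of each $\mathcal D_n$, and hence of each $\mathcal N_n$.

Suppose $\bigcup_{m<n}\mathcal N_m$ is nested. For $C\in\mathcal D_n$, let $\mathcal S$ be the finite family of its members that are split by $C$. Partition $C$ according to membership in the sets of $\mathcal S$.

Consider an earlier set $B$ that meets $C$. If $B\in\mathcal S$, each new part is contained in $B$ or disjoint from it. Otherwise $B\subseteq C$, and then no member of $\mathcal S$ is contained in $B$. By nestedness, each member of $\mathcal S$ contains $B$ or misses it. So $B$ lies in a single new part. In both cases nestedness is preserved. ∎

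Pitz's characterisation of end spaces [7] requires a nested family without infinite increasing chains, which Lemma 5 does not provide. We therefore construct the graph directly.

**Lemma 6.** *Let $Z$ be a compact Hausdorff space with a nested σ-disjoint family of clopen sets that separates points. Then $Z$ is homeomorphic to the end space of a graph $G$ such that $G-S$ has finitely many components for every finite $S$.*

*Proof.* We may assume that $Z$ is nonempty and belongs to the family, and that all members are nonempty. Give each member $A$ a *level* $\ell(A)\in\{0,1,\dots\}$, so that members of equal level are disjoint and $\ell(Z)=0$.

Discard every member that is a union of members of smaller level. The remaining family still separates points, because a member of least level separating two given points is not discarded.

For $z\in Z$, let $z^m$ be the smallest member of level at most $m$ that contains $z$. For a member $A\ne Z$, let $A^m$ be the smallest member of level at most $m$ that properly contains $A$. Because of the discarding step, every member $A$ equals $z^{\ell(A)}$ for some $z$.

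*The graph.* The vertices of $G$ are the pairs $(z^m,m)$ with $z\in Z$ and $m\ge0$. Call the first entry of a vertex its *label*, and write $v_A=(A,\ell(A))$. There are two kinds of edges:

1. the edges of the rays $\rho_z=(z^0,0)(z^1,1)(z^2,2)\cdots$, for $z\in Z$;
2. for each $A\ne Z$ and each $m\ge0$, an edge from $v_A$ to $v_{A^m}$, and an edge from $v_A$ to $(A^m,m)$ if this pair is a vertex.

Every vertex $(A,m)$ is joined to $v_A$ by a path whose vertices all have label $A$. If $A=z^{m+1}\ne z^m$, then $\ell(A)=m+1$ and $z^m=A^m$. Thus every edge whose endpoints have different labels is of the second kind.

Let $f(z)$ be the end of $G$ containing $\rho_z$.

*Injectivity.* For a member $B$, let $V_B$ be the set of vertices whose label is contained in $B$. An edge leaving $V_B$ joins some $v_A$ to $v_{A^m}$ or $(A^m,m)$, where $A\subseteq B\subsetneq A^m$. This forces $A=B$ or $m<\ell(B)$.

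So every such edge is incident with $v_B$ or with one of the finitely many vertices $(A',m')$ with $A'\supseteq B$ and $m'<\ell(B)$. The ray $\rho_z$ has a tail in $V_B$ if $z\in B$, and avoids $V_B$ otherwise. As the family separates points, $f$ is injective.

**Claim.** *Let $x\in Z$, let $S\subseteq V(G)$ be finite, and let $K$ be the component of $G-S$ containing a tail of $\rho_x$. Then $x$ has an open neighbourhood $U$ such that $\bigcup_{y\in U}\rho_y$ has only finitely many vertices outside $K$.*

Choose $n$ greater than the second entries of all vertices in $S$. Then $(x^n,n)\in K$. Put
$$U=x^n\setminus\bigcup\{B:B\text{ labels a vertex of }S\text{ and }x\notin B\}.$$
Let $y\in U$, $m\le n$ and $A=y^m$. The sets $A$ and $x^n$ both contain $y$, so they are comparable.

Suppose first that $A\subsetneq x^n$. Put $A_0=A$ and $A_{j+1}=(A_j)^n$, until $A_k=x^n$ is reached. For $j<k$, the set $A_j$ has level at most $n$ and is properly contained in $x^n$, so $x\notin A_j$. Since $y\in A_j\cap U$, the set $A_j$ labels no vertex of $S$. Hence $G-S$ contains a walk from $(A,m)$ through $v_{A_0},\dots,v_{A_{k-1}}$ to $(x^n,n)$. So $(A,m)\in K$.

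If instead $A\supseteq x^n$, then $(A,m)$ belongs to a finite set of vertices independent of $y$. For $m=n$, this case can occur only with $A=x^n$.

In either case $(y^n,n)\in K$, and so all later vertices of $\rho_y$ lie in $K$. This proves the claim.

The claim shows that $f$ is continuous. Now choose any finite set $S_x\subseteq V(G)$ for each $x\in Z$, and let $K_x$ be the corresponding component. Every vertex lies on some $\rho_y$. So, by the claim and compactness, finitely many of the $K_x$ cover all but finitely many vertices of $G$.

Taking $S_x=S$ for all $x$ shows that $G-S$ has finitely many components. If some ray were inequivalent to every $\rho_x$, we could choose the $S_x$ so that each $K_x$ contains only finitely many of its vertices. This is impossible, so $f$ is surjective. A continuous bijection from a compact space to a Hausdorff space is a homeomorphism. ∎

**Proof of Theorem C.** The end space is closed in $|D|$, so Theorem A(c) gives 1⇒2. For 2⇒3, restrict the sets $\hat A$ from Lemma 5 to $Z$ and apply Lemma 6. For 3⇒1, replace each edge of $G$ by its two orientations. ∎

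## 7. Proof of Theorem D

Both examples use a set $K$ of size $\aleph_1$ and a family $\mathcal F$ of finite nonempty subsets of $K$. For each $F\in\mathcal F$ take a ray $\rho_F$ with first vertex $x_F$. These rays are disjoint from each other and from $K$.

* **The digraph.** Let $K=K_0\sqcup K_1$ with $|K_0|=\aleph_0$ and $|K_1|=\aleph_1$. Let $\mathcal F$ consist of the pairs $F=\{a,b\}$ with $a\in K_0$ and $b\in K_1$. Take both orientations of all edges of the complete graph on $K$ and of the rays $\rho_F$. For each such $F$, add the directed edges $ax_F$ and $x_Fb$.
* **The connectoid.** Let $\mathcal F$ consist of all finite nonempty subsets of $K$. Take the connectoid generated by the two-element subsets of $K$, the edges of the rays $\rho_F$, and the sets $F\cup\{x_F\}$.

In both examples, for every finite $X$, one $X$-cell contains $K\setminus X$. It contains a tail of $\rho_F$ exactly when $X$ misses both $F$ and $\rho_F$. Every other infinite $X$-cell is a tail of some $\rho_F$.

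So the ends are a point $\infty$, belonging to $K$, and isolated points $\omega_F$ for $F\in\mathcal F$. A neighbourhood base at $\infty$ is given by the sets
$$\{\infty\}\cup\{\omega_F:F\cap X=\emptyset\},\qquad X\subseteq K\text{ finite}.\tag{3}$$

**Proof of (a).** Identify the isolated ends of the digraph with $K_0\times K_1$. Call the sets $\{a\}\times K_1$ *long lines* and the sets $K_0\times\{b\}$ *short lines*. By (3), the basic neighbourhoods of $\infty$ are the complements of finite unions of lines.

By [6] and [7, Theorems 1.1 and 1.2], every end space of a graph has a nested family of clopen sets which, together with their complements, form a subbase. This property passes to subspaces. Suppose our space has such a family.

Replace each member containing $\infty$ by its complement, and call the resulting family $\mathcal M$. It is still nested. Indeed, for $M,M'\in\mathcal M$, one of the four intersections formed from $M$, $M'$ and their complements is empty, and the intersection of the two complements contains $\infty$.

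Each member of $\mathcal M$ is closed and misses $\infty$, so it is covered by finitely many lines. By the subbase property, each line is covered by finitely many members of $\mathcal M$.

For each $a\in K_0$, we can therefore choose a finite $\mathcal M_a\subseteq\mathcal M$ that covers all but finitely many points of $\{a\}\times K_1$, and whose members all meet this line in an infinite set. A member of $\mathcal M$ has infinite intersection with only finitely many short lines. Since $K_0$ is countable and $K_1$ is not, there is $b\in K_1$ such that:

* for every $a\in K_0$, the point $(a,b)$ lies in some $M_a\in\mathcal M_a$;
* every member of $\bigcup_a\mathcal M_a$ meets $K_0\times\{b\}$ in a finite set.

Some $M\in\mathcal M$ contains $(a,b)$ for infinitely many $a$. For these $a$, the set $M$ meets $M_a$ and is not contained in it, so $M_a\subseteq M$. Hence $M$ has infinite intersection with infinitely many long lines. This is impossible for a set covered by finitely many lines. ∎

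**Proof of (b).** Suppose $g$ embeds the end space of the connectoid in a bounded subset of $\ell^2(\Gamma)$ with the weak topology. After a translation, $g(\infty)=0$.

Since $g^{-1}$ is continuous at $0$, (3) gives for each $\alpha\in K$ a finite set $\Gamma_\alpha\subseteq\Gamma$ and an integer $n_\alpha\ge1$ such that
$$\alpha\in F\ \Longrightarrow\ |g(\omega_F)_\gamma|\ge1/n_\alpha\ \text{ for some }\gamma\in\Gamma_\alpha .$$
By the Δ-system lemma, there is an infinite $K'\subseteq K$ on which $n_\alpha$ has a constant value $n$ and the sets $\Gamma_\alpha$ pairwise intersect in one fixed finite set $\Gamma^*$.

By continuity of $g$ at $\infty$, there is a finite $X\subseteq K$ such that $|g(\omega_F)_\gamma|<1/n$ whenever $\gamma\in\Gamma^*$ and $F\cap X=\emptyset$.

Let $F\subseteq K'\setminus X$ be finite and nonempty. For each $\alpha\in F$, the vector $g(\omega_F)$ has a coordinate of absolute value at least $1/n$ in $\Gamma_\alpha\setminus\Gamma^*$. These coordinate sets are disjoint, so
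$$\|g(\omega_F)\|^2\ge|F|/n^2.$$
As $|F|$ can be arbitrarily large, this contradicts boundedness. The last assertion of (b) follows from Theorem A(a). ∎

## References

1. C. Bürger and R. Melcher, *Ends of digraphs I: basic theory*, arXiv:2009.03295.
2. C. Bürger and R. Melcher, *Ends of digraphs II: the topological point of view*, arXiv:2009.03293.
3. N. Bowler and F. Reich, *Connectoids I: a universal end space theory*, arXiv:2405.14704.
4. F. Reich, *Normal trees of digraphs*, arXiv:2410.02624.
5. J. Kurkofka, R. Melcher and M. Pitz, *Approximating infinite graphs by normal trees*, J. Combin. Theory Ser. B 148 (2021).
6. J. Kurkofka and M. Pitz, *A representation theorem for end spaces of infinite graphs*, arXiv:2111.12670.
7. M. Pitz, *Characterising path-, ray- and branch spaces of order trees, and end spaces of infinite graphs*, arXiv:2303.00547.
8. R. R. Carvalho, M. Duzi and V. de O. Rodrigues, *On covering properties of end and ray spaces*, arXiv:2510.10825.
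9. R. Engelking, *General Topology*, Heldermann, 1989.
10. Zs. Tuza, *Inequalities for two set systems with prescribed intersections*, Graphs Combin. 3 (1987).
11. Y. Benyamini and T. Starbird, *Embedding weakly compact sets into Hilbert space*, Israel J. Math. 23 (1976).
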